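# Craig Interpolation and Access Interpolation with Clausal Tableaux: Short Proofs from One Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wernhard showed how a closed clausal tableau yields a first-order Craig-Lyndon interpolant: a ground interpolant is extracted and then lifted by replacing terms with quantified variables. We give a short proof that this method is correct. The induction is carried out on the formulas as seen from one input, with every term whose head is unknown to that input read as a variable. Each lifting step is then an ordinary quantifier introduction. The same invariant proves Wernhard's second correctness theorem, for access interpolants, without two of its three structural hypotheses on the tableau.

## 1 Introduction

If a first-order sentence $F$ entails a sentence $G$, then some sentence $H$ in their common vocabulary satisfies $F \models H \models G$. This is Craig's interpolation theorem [5]. By Lyndon's refinement [9], $H$ can also be required to respect the polarities of predicates. Applications in verification and query reformulation need $H$ to be computed from the output of a theorem prover.

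Wernhard's *CTI method* [15] does this for provers that construct clausal tableaux. It extracts a ground formula from the tableau, replaces the terms headed by unshared functions with variables, and quantifies these in an order compatible with the subterm relation. The main theorem of [15] says that the result is a Craig-Lyndon interpolant. A second theorem says that a related extraction yields *access interpolants* [3], in which quantifiers are relativized in prescribed ways.

The difficult step is the introduction of a universal quantifier, because it generalizes on a compound term. Earlier proofs justify it by transforming derivations, by repeated use of Herbrand's theorem, or through a system of intermediate formulas and substitutions (see Sect. 6). We avoid this step by changing the statement that is proven inductively. Let $E^*$ be $E$ with the outermost terms whose head is foreign to the left clauses replaced by variables. We show that the left clauses entail $E^*$, for each intermediate formula $E$. The term to be generalized is then already a variable, and the final interpolant satisfies $H^* = H$.

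The contributions are as follows.

1. A complete proof of the correctness of the CTI method (Theorem 7). It consists of four elementary rules (Lemma 5) and one induction along the quantifier prefix.
2. A proof, from the same rules, of the correctness of access interpolant extraction (Theorem 12). The tableau need not be regular or contiguous, as it is in [15].

The algorithms are those of [15], but no result of that paper is used. We rely only on Herbrand's theorem and on standard properties of clausification.

Sections 2 and 3 fix notation and tableaux. Section 4 introduces the invariant, Sect. 5 proves the main theorem, and Sect. 6 compares the proof with earlier ones. Sections 7 and 8 treat access interpolation, and Sect. 9 concludes.

## 2 Notation and Basic Terminology

We work in first-order logic without equality, with $\top$ and $\bot$. Constants count as functions of arity zero. The *head* of a non-variable term is its outermost function. For a formula $E$ we write

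- $\mathsf{fun}(E)$ and $\mathsf{const}(E)$ for its functions and constants,
- $\mathsf{pred}(E)$ for its predicates, each paired with the polarities in which it occurs,
- $\mathsf{garg}(E)$ for the ground terms that occur in it as arguments of atoms,
- $\forall E$ for its universal closure.

The statement $E \models E'$ means that every structure and variable assignment that satisfy $E$ also satisfy $E'$. A *clausal formula* is a conjunction of clauses.

**Definition 1 (Craig-Lyndon Interpolant).** A *Craig-Lyndon interpolant* of sentences $F$ and $G$ is a sentence $H$ with $F \models H \models G$, $\ \mathsf{pred}(H) \subseteq \mathsf{pred}(F) \cap \mathsf{pred}(G)$ and $\mathsf{fun}(H) \subseteq \mathsf{fun}(F) \cap \mathsf{fun}(G)$.

## 3 Clausal First-Order Tableaux

**Definition 2 (Tableau).** Let $F_L$ and $F_R$ be clausal formulas. A *tableau* for them is a finite tree in which each node $N$ other than the root carries a ground literal $\mathsf{lit}(N)$ and a *side*, $L$ or $R$, subject to two conditions.

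1. The children of an inner node $N$ have a common side $S$. The disjunction $\mathsf{clause}(N)$ of their literals is an instance of a clause of $F_S$. We call $S$ the side of $\mathsf{clause}(N)$.
2. Each leaf has a designated ancestor with the complementary literal, called its *target*.

The tableau is *positive* if all nodes with negative literals are leaves. By $\mathsf{branch}_S(N)$ we denote the conjunction of the literals with side $S$ on the path from the root to $N$, including $N$.

These are the closed two-sided clausal ground tableaux of [15]. If $F_L$ or $F_R$ contains the empty clause, then $\bot$ or $\top$ is an interpolant and no tableau is needed, so we assume that clauses are nonempty. The following fact is standard.

**Proposition 3 (Existence of Tableaux).** *If $\forall F_L \land \forall F_R$ is unsatisfiable, then a positive tableau for $F_L$ and $F_R$ can be computed.*

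*Proof.* By Herbrand's theorem some finite set of ground instances of the clauses is unsatisfiable, and one can be found by enumeration. Start with the root. To expand a node, take the truth assignment that makes exactly the atoms on its path true, choose an instance that is false under it, and attach its literals as children. The negative children have targets and remain leaves. The positive children are expanded in turn. Each of them adds a new atom from a finite set to its path, so the process terminates. ∎

## 4 Ground Extraction and the Invariant

Fix a tableau for $F_L$ and $F_R$.

**Definition 4 (Ground Extraction [15]).** For a leaf $N$, the formula $\mathsf{ipol}(N)$ is

- $\bot$, if $N$ and its target both have side $L$,
- $\top$, if both have side $R$,
- the literal of the one with side $L$, if their sides differ.

For an inner node $N$, it is the disjunction of the children's values if $\mathsf{clause}(N)$ has side $L$, and their conjunction if it has side $R$.

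Call a non-variable term *alien* if its head does not occur in $F_L$. For each ground alien term $t$ reserve a new variable $x_t$. A formula is *tame* if all alien terms in it, subterms included, are ground. For a tame formula $E$, obtain $E^*$ by applying the following map to the arguments of its atoms:

$$
s^* = \begin{cases} s & \text{if } s \text{ is a variable,}\\ x_s & \text{if } s \text{ is alien,}\\ h(s_1^*,\dots,s_k^*) & \text{if } s = h(s_1,\dots,s_k) \text{ is not alien.}\end{cases}
$$

For a ground substitution $\sigma$, let $\sigma^*$ map each $y$ in the domain of $\sigma$ to $(y\sigma)^*$. Then, for tame $E$,

$$
(E\sigma)^* = E^*\sigma^*. \tag{1}
$$

This follows by induction on terms. For a variable it is the definition of $\sigma^*$. An alien term $s$ is ground, so both sides give $x_s$. Every other head commutes with both operations. No variable is captured, since the $x_t$ are never bound.

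The invariant is the following relation between a node $N$ and a tame sentence $E$:

$$
N \Vdash E \quad\text{if and only if}\quad \forall F_L \land \mathsf{branch}_L(N)^* \models E^*.
$$

**Lemma 5 (Rules for the Invariant).**

(a) *If $N$ is a leaf, then $N \Vdash \mathsf{ipol}(N)$.*

(b) *Let $N$ have children $N_1,\dots,N_k$ with $N_i \Vdash E_i$. Then $N \Vdash \bigvee_i E_i$ if their side is $L$, and $N \Vdash \bigwedge_i E_i$ if it is $R$.*

(c) *Let $E$ be tame, let $\sigma = \{z_1 \mapsto t_1,\dots,z_m \mapsto t_m\}$ be ground, and let $N \Vdash E\sigma$. Then $N \Vdash \exists z_1 \dots \exists z_m\, E$.*

(d) *If in addition the $t_j$ are distinct alien terms and no $x_{t_j}$ occurs in $E^*$ or in $\mathsf{branch}_L(N)^*$, then $N \Vdash \forall z_1 \dots \forall z_m\, E$.*

*Proof.* (a) Either $\mathsf{branch}_L(N)^*$ contains complementary literals, or $\mathsf{ipol}(N)^*$ is one of its conjuncts, or $\mathsf{ipol}(N) = \top$.

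(b) For side $R$ we have $\mathsf{branch}_L(N_i) = \mathsf{branch}_L(N)$. For side $L$ we have $\mathsf{clause}(N) = C\sigma$ for a clause $C$ of $F_L$. Since $C$ has no alien terms, (1) gives $\mathsf{clause}(N)^* = C\sigma^*$. Hence $\forall F_L \models \bigvee_i \mathsf{lit}(N_i)^*$, and the claim follows by distinguishing these $k$ cases.

(c), (d) By (1), the hypothesis says that $\forall F_L \land \mathsf{branch}_L(N)^* \models E^*\sigma^*$. So (c) is existential introduction with witnesses $t_j^*$, and (d) is universal introduction with eigenvariables $t_j^* = x_{t_j}$. ∎

## 5 First-Order Interpolant Extraction

**Procedure 6 (The CTI Method [15]).**

*Input:* Sentences $F$ and $G$ with $F \models G$.

*Method:*

1. Skolemize and clausify $F$ to $F_L$ and $\lnot G$ to $F_R$, using disjoint sets of fresh Skolem functions.
2. Take any tableau for $F_L$ and $F_R$, and let $B$ be the value of $\mathsf{ipol}$ at its root.
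3. Call a term *unshared* if its head is not in $\mathsf{fun}(F_L) \cap \mathsf{fun}(F_R)$. List the unshared terms with an occurrence in $B$ that is not inside another unshared term as $t_1,\dots,t_n$, without repetition. Use any order in which $i<j$ whenever $t_i$ is a strict subterm of $t_j$.
4. Obtain $M$ from $B$ by replacing these outermost occurrences of each $t_i$ with a fresh variable $z_i$.
5. Let $Q_i = \forall$ if the head of $t_i$ does not occur in $F_L$, and $Q_i = \exists$ if it does not occur in $F_R$. If it occurs in neither, choose either quantifier.

*Output:* $H = Q_1 z_1 \dots Q_n z_n\, M$.

The last case in step 5 covers the extra constant that [15] uses for grounding.

We use the usual properties of step 1. The sentence $\forall F_L$ entails $F$, and every model of $F$ expands to a model of $\forall F_L$. No predicate, polarity or function is added, except for the Skolem functions. The same holds for $\lnot G$ and $F_R$. In particular, Proposition 3 supplies a tableau for step 2.

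**Theorem 7 (Correctness of the CTI Method).** *Every output $H$ of Procedure 6 is a Craig-Lyndon interpolant of $F$ and $G$.*

*Proof. Vocabulary.* The formula $H$ is a sentence, and its functions occur in both $F_L$ and $F_R$, hence in both $F$ and $G$. Each literal of $B$ labels a node with side $L$, and its complement labels a node with side $R$. So its predicate occurs with the same polarity in $F$ and with the opposite polarity in $\lnot G$. Thus $\mathsf{pred}(H) \subseteq \mathsf{pred}(F) \cap \mathsf{pred}(G)$.

*Left entailment.* Let $N$ be the root. For $0 \le i \le n$ put

$$
H_i = (Q_{i+1} z_{i+1} \dots Q_n z_n\, M)\{z_1 \mapsto t_1, \dots, z_i \mapsto t_i\}.
$$

Then $H_n = B$ and $H_0 = H$. We show $N \Vdash H_i$ by downward induction on $i$. Rules (a) and (b) give $N \Vdash H_n$.

For the step, write $H_{i-1} = Q_i z_i\, E$, so that $H_i = E\{z_i \mapsto t_i\}$. Since $M$ has no alien terms, every alien term in $E$ is a subterm of one of $t_1,\dots,t_{i-1}$. In particular, $E$ is tame. If $Q_i = \exists$, apply (c). If $Q_i = \forall$, then $t_i$ is alien, and by the ordering it is not a subterm of any of $t_1,\dots,t_{i-1}$. So $x_{t_i}$ does not occur in $E^*$. As $\mathsf{branch}_L(N)$ is empty, (d) applies.

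Hence $N \Vdash H$. Since $H^* = H$, this says $\forall F_L \models H$. Since $H$ contains no Skolem functions, $F \models H$.

*Right entailment.* Exchange $F$ with $\lnot G$ and $L$ with $R$. This turns $B$ into the negation normal form of $\lnot B$, keeps $t_1,\dots,t_n$, and allows the dual of each $Q_i$. The output is then equivalent to $\lnot H$, so the left entailment gives $\lnot G \models \lnot H$. ∎

**Example 8 (The Invariant along a Prefix).** Let $F = \forall u\, p(u,f(u))$ and $G = \exists v \exists w\,(p(a,v) \land p(g(v),w))$. There is a tableau with

$$
B = p(a,f(a)) \land p\big(g(f(a)),\,f(g(f(a)))\big).
$$

Write $x$ for $x_a$ and $x'$ for $x_{g(f(a))}$. The proof shows successively that $F$ entails

$$
\begin{aligned}
H_4^* &= p(x,f(x)) \land p(x',f(x')),\\
H_3^* &= \exists z_4\,(p(x,f(x)) \land p(x',z_4)),\\
H_2^* &= \forall z_3 \exists z_4\,(p(x,f(x)) \land p(z_3,z_4)),\\
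H_1^* &= \exists z_2 \forall z_3 \exists z_4\,(p(x,z_2) \land p(z_3,z_4)),\\
H &= \forall z_1 \exists z_2 \forall z_3 \exists z_4\,(p(z_1,z_2) \land p(z_3,z_4)).
\end{aligned}
$$

## 6 Interpolant Lifting: Related Work

Both ingredients of our proof have precedents. Replacing the terms of one side by variables is central to Huang's proof [7], which Mallinger revisits [10], and it resembles variable abstraction in the combination of theories [11]. Removing unshared terms one at a time, from the outside in, is the method of Kreisel and Krivine [8], as presented by Harrison [6, Sect. 5.13]. It is also used by Baaz and Leitsch [1, Lemma 8.2.2] and by Baaz and Lolic [2]. What we add is the invariant that joins the two, and with it the omission of the auxiliary arguments that each needed alone.

**Proofs that remove one term at a time.** These are the closest to ours and the shortest we know of. They maintain, in our notation, $\forall F_L \models H_i$. Their universal step must generalize on a compound term in a formula that already has quantifiers and may contain other terms with the same head. This is not the ordinary generalization rule. It even fails in logic with equality, where $a = b \land p(g(a)) \to p(g(b))$ is valid but $g(b)$ cannot be generalized. The step therefore needs a proof of its own, by modifying a derivation or by another pass through Herbrand's theorem. Švejdar [14] studies rules of this kind separately. With the invariant $\forall F_L \models H_i^*$ no such rule is needed, and nothing has to be proven to return to the unstarred statement, because $H^* = H$.

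**Proofs that lift all terms at once.** Huang converts a resolution deduction into a tree and then into a propositional deduction, and argues on the result. Wernhard's proof [15, Sect. 5] does not depend on a calculus. It relates five intermediate clausal formulas for each input through five auxiliary substitutions, and then runs an induction with second-order quantifiers. The journal version [16] reworks this argument, and [17] surveys the method. Our map $*$ is akin to Wernhard's substitution $\phi$. Applied directly to the tableau, it leaves (1) as the only identity to check.

Our argument is independent of the calculus as well. Suppose that $B$ is any ground formula entailed by ground instances of clauses of $F_L$. The map $*$ sends atoms to atoms, so it preserves propositional consequence, and by (1) it sends instances of clauses of $F_L$ to such instances. Hence $\forall F_L \models B^*$, which is all that the induction along the prefix needs.

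## 7 Access Interpolation: Basic Notions

The notions in this section are from [3], in the form given in [15]. *RQFO formulas* are generated by

$$
A ::= \top \mid \bot \mid A \land A \mid A \lor A \mid \forall \boldsymbol v\,(\lnot P \lor A) \mid \exists \boldsymbol v\,(P \land A).
$$

Here $\boldsymbol v$ is a possibly empty set of variables. The *relativizer* $P$ is an atom whose arguments are variables or constants and include all of $\boldsymbol v$. The negation of an RQFO formula is again one, after moving $\lnot$ inwards.

The *binding pattern* of a quantification consists of its kind (universal or existential), the predicate of $P$, and the set of *input positions*, that is, positions of $P$ whose argument is not in $\boldsymbol v$. A pattern is *covered* by another one with the same kind and predicate if its input positions include those of the other.

**Definition 9 (Access Interpolant).** An *access interpolant* of RQFO sentences $F$ and $G$ is an RQFO sentence $H$ that is a Craig-Lyndon interpolant of them and satisfies two further conditions. Each universal pattern of $H$ is covered by a pattern of $F$, and each existential pattern of $H$ is covered by a pattern of $G$.

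Put $A_L = F$ and $A_R = \lnot G$. Each $A_S$ is clausified in definitional form [12]. For a subformula occurrence $p$ with free variables $\boldsymbol y_p$, let $D_p = d_p(\boldsymbol y_p)$ with a fresh *definer* predicate $d_p$. Let $p1$ and $p2$ denote the immediate RQFO subformulas of $p$. The formula $F_S$ consists of the nullary definer of $A_S$ itself, as a unit clause, and the following clauses.

| Subformula at $p$ | Clauses |
|---|---|
| $\top$ | none |
| $\bot$ | $\lnot D_p$ |
| $A_1 \land A_2$ | $\lnot D_p \lor D_{p1}$ and $\lnot D_p \lor D_{p2}$ |
| $A_1 \lor A_2$ | $\lnot D_p \lor D_{p1} \lor D_{p2}$ |
| $\forall \boldsymbol v\,(\lnot P \lor A_1)$ | $\lnot D_p \lor \lnot P \lor D_{p1}$ |
| $\exists \boldsymbol v\,(P \land A_1)$ | $\lnot D_p \lor P\sigma_p$ and $\lnot D_p \lor D_{p1}\sigma_p$ |

The substitution $\sigma_p$ maps each $v \in \boldsymbol v$ to $f_{p,v}(\boldsymbol y_p)$, with a fresh function $f_{p,v}$. Terms headed by these functions are the *$S$-Skolem terms*. The two sides use different definers and Skolem functions.

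As usual, $\forall F_S \models A_S$. Conversely, a model of $A_S$ expands to a model of $\forall F_S$ if each $D_p$ is interpreted as its subformula and the Skolem functions choose witnesses. So if $F \models G$, Proposition 3 provides a positive tableau for $F_L$ and $F_R$.

## 8 Access Interpolant Extraction

Fix such a positive tableau. Targets are inner nodes, so its leaves are exactly the nodes with negative literals. A leaf with a definer literal has its target on its own side.

Call an inner node $N$ *crossing* if $\mathsf{clause}(N)$ is an instance $\lnot D \lor \lnot P \lor D'$ of a clause for a universal subformula and the leaf $\lnot P$ has its target on the opposite side. The terms *known to side $S$* at a node $N$ are

$$
K_S(N) = \mathsf{const}(A_S) \cup \mathsf{garg}(\mathsf{branch}_S(N)).
$$

If $N$ is crossing and its clause has side $S$, put $\mathsf{new}(N) = \mathsf{garg}(P) \setminus K_S(N)$. For other inner nodes put $\mathsf{new}(N) = \emptyset$. At a crossing node all arguments of $P$ are known to the opposite side, because the target lies on the path to $N$.

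**Definition 10 (Access Extraction [15]).** For inner nodes $N$ define $\mathsf{acc}(N)$ as follows.

1. If $N$ is not crossing, $\mathsf{acc}(N)$ is the disjunction (for a clause with side $L$) or conjunction (side $R$) of the values of its positive children.
2. If $N$ is crossing, let $N'$ be its positive child and let $\mathsf{new}(N) = \{t_1,\dots,t_m\}$. Form $\lnot P \lor \mathsf{acc}(N')$ for side $L$, or $P \land \mathsf{acc}(N')$ for side $R$. Obtain $E$ from this formula by replacing each $t_j$, wherever it is an argument of an atom, with a fresh variable $z_j$. Then $\mathsf{acc}(N)$ is $\forall z_1 \dots \forall z_m\, E$ for side $L$, and $\exists z_1 \dots \exists z_m\, E$ for side $R$.

This is the function $\mathsf{acc\text{-}ipol}$ of [15, Sect. 10], with its unquantified cases merged. Its values are sentences whose only non-ground terms are variables, so they are tame.

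**Lemma 11 (Known Terms).**

(i) *If an $S$-Skolem term is in $K_L(N) \cup K_R(N)$, then it and its arguments are in $K_S(N)$.*

(ii) *If $N'$ is a child of $N$, then $K_L(N') \cap K_R(N') \subseteq (K_L(N) \cap K_R(N)) \cup \mathsf{new}(N)$.*

*Proof.* Let $N'$ be a child of $N$ with side $S$. Only $K_S$ can grow from $N$ to $N'$, and the initial unit clause adds nothing to it. In every other clause the instance of $\lnot D_p$ has its target on side $S$, so the values of $\boldsymbol y_p$ are in $K_S(N)$. By the table, a term in $K_S(N') \setminus K_S(N)$ is therefore

- ($\alpha$) an $S$-Skolem term whose arguments are in $K_S(N)$, or
- ($\beta$) a member of $\mathsf{new}(N)$, and so already known to the opposite side.

For a clause $\lnot D \lor \lnot P \lor D'$ this uses that the arguments of $D'$ are among those of $D$ and $P$, and that $P$ is in $\mathsf{branch}_S(N)$ unless $N$ is crossing.

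No Skolem term is known at the root, and $K_L \cup K_R$ grows only by terms of kind ($\alpha$). This proves (i). A term that enters $K_L \cap K_R$ at $N'$ was known at $N$ to the opposite side but not to $S$. By (i) it is not of kind ($\alpha$), which proves (ii). ∎

**Theorem 12 (Correctness of Access Interpolant Extraction).** *Let $F$ and $G$ be RQFO sentences with $F \models G$. For every positive tableau for $F_L$ and $F_R$, the value $H$ of $\mathsf{acc}$ at the root is an access interpolant of $F$ and $G$.*

*Proof. Terms.* By induction from the leaves upwards, every inner node satisfies

$$
\mathsf{garg}(\mathsf{acc}(N)) \subseteq K_L(N) \cap K_R(N). \tag{2}
$$

Indeed, by Lemma 11(ii) the ground arguments inherited from the children lie in $(K_L(N) \cap K_R(N)) \cup \mathsf{new}(N)$. At a crossing node so do the arguments of $P$, and the members of $\mathsf{new}(N)$ are replaced. At the root, (2) says that all ground arguments of $H$ are constants common to $F$ and $G$. Each quantified variable occurs in its relativizer, so $H$ is an RQFO sentence.

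*Predicates and patterns.* Every atom and every quantification of $H$ stems from a crossing node $N$. Suppose that $\mathsf{clause}(N)$ has side $L$. The other case is dual. Then $P$ is an instance of the relativizer of a universal subformula of $F$, so its predicate occurs negatively in $F$. The target shows that the predicate occurs positively in $\lnot G$, hence negatively in $G$.

At the input positions of that relativizer, $P$ has constants of $F$ or values of $\boldsymbol y_p$. These are in $K_L(N)$ and are not replaced at $N$. So the pattern created at $N$ is covered by one of $F$. Replacements nearer to the root do not change this pattern.

*Entailments.* We show $N \Vdash \mathsf{acc}(N)$ for all inner nodes, again by induction. Apply rule (b), using the induction hypothesis for the positive children and rule (a) for the leaves. A leaf whose target is on its own side contributes $\bot$ to a disjunction or $\top$ to a conjunction, and can be dropped. If $N$ is not crossing, this is the claim. If $N$ is crossing, we obtain $N \Vdash E\{z_1 \mapsto t_1,\dots,z_m \mapsto t_m\}$, with $E$ and the $t_j$ as in Definition 10. For side $R$, rule (c) finishes the step.

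For side $L$ we check the conditions of rule (d). Each $t_j$ lies in $K_R(N) \setminus K_L(N)$. So it is not a constant of $F$, and by Lemma 11(i) it is not an $L$-Skolem term. Hence it is alien. Again by (i), $K_L(N)$ contains the arguments of each of its non-alien members. Thus for $s \in K_L(N)$, a variable $x_t$ occurs in $s^*$ only if $t \in K_L(N)$. All ground arguments of $\mathsf{branch}_L(N)$ are in $K_L(N)$, and by (2) so are those of $E$. Hence no $x_{t_j}$ occurs in $\mathsf{branch}_L(N)^*$ or in $E^*$, and (d) applies.

At the root $H^* = H$, so $\forall F_L \models H$. Since $H$ contains neither definers nor Skolem functions, $F \models H$. Exchanging $F$ with $\lnot G$ and $L$ with $R$ turns $H$ into $\lnot H$, which gives $\lnot G \models \lnot H$. ∎

The theorem in [15] is stated for *ACI-tableaux*. These are positive tableaux with two more properties. They are *regular*: no literal is repeated on a branch. They are also *contiguous*: if instances $P\sigma_p\mu$ and $D_{p1}\sigma_p\mu$ label nodes on one branch, then one node is the parent of the other.

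Theorem 12 thus includes that result. With Proposition 3 it also reproves the access interpolation theorem of [3] in the form of Definition 9. The latter conclusion depends on having dropped contiguity, as the next example shows.

**Example 13 (An Entailment without an ACI-Tableau).** Let an atom $P$ in the place of a subformula abbreviate $\exists \emptyset\,(P \land \top)$, and let

$$
\begin{aligned}
F &= u(a) \land u(b) \land u(c) \land \forall x\,(\lnot u(x) \lor \exists y\,(r(x,y) \land q)),\\
G &= \exists y_1 (r(a,y_1) \land \exists y_2 (r(b,y_2) \land \exists y_3 (r(c,y_3) \land q))).
\end{aligned}
$$

Then $F \models G$. All clauses are Horn, so the inner nodes of a positive tableau lie on one branch, which ends with the only negative clause. Following targets back from there shows that the branch contains $r(a,f(a))$, $r(b,f(b))$ and $r(c,f(c))$, where $f$ is the Skolem function for $y$. It also contains the nullary definer of the subformula $q$ of $F$. Contiguity would require this definer to be adjacent to all three atoms on the branch, which is impossible.

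## 9 Conclusion

Once alien terms are read as variables, both extraction methods of [15] are justified by the same four rules. The methods differ in where quantifiers are introduced and in why the eigenvariable condition holds. The CTI method introduces them at the root, where the condition follows from the subterm ordering. Access extraction introduces them at crossing nodes, where it follows from the way Skolem terms enter a branch. As a practical consequence, access interpolants can be extracted from a positive hyper tableau [4] without further restructuring.

## References

1. Baaz, M., Leitsch, A.: *Methods of Cut-Elimination*. Springer (2011)
2. Baaz, M., Lolic, A.: First-order interpolation derived from propositional interpolation. arXiv:2002.05404 (2020)
3. Benedikt, M., Leblay, J., ten Cate, B., Tsamoura, E.: *Generating Plans from Proofs: The Interpolation-based Approach to Query Reformulation*. Morgan & Claypool (2016)
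4. Baumgartner, P., Furbach, U., Niemelä, I.: Hyper tableaux. In: JELIA '96, LNCS 1126, pp. 1–17. Springer (1996)
5. Craig, W.: Linear reasoning. A new form of the Herbrand-Gentzen theorem. J. Symb. Log. 22(3), 250–268 (1957)
6. Harrison, J.: *Handbook of Practical Logic and Automated Reasoning*. Cambridge University Press (2009)
7. Huang, G.: Constructing Craig interpolation formulas. In: COCOON '95, LNCS 959, pp. 181–190. Springer (1995)
8. Kreisel, G., Krivine, J.-L.: *Elements of Mathematical Logic (Model Theory)*. North-Holland (1967)
9. Lyndon, R.: An interpolation theorem in the predicate calculus. Pacific J. Math. 9, 129–142 (1959)
10. Mallinger, B.: Interpolation in first-order logic with equality. Master's thesis, TU Wien (2014)
11. Nelson, G., Oppen, D.C.: Simplification by cooperating decision procedures. ACM Trans. Program. Lang. Syst. 1(2), 245–257 (1979)
12. Plaisted, D.A., Greenbaum, S.: A structure-preserving clause form translation. J. Symb. Comput. 2, 293–304 (1986)
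13. Smullyan, R.M.: *First-Order Logic*. Springer (1968). Chapter XV is the origin of the tableau extraction adapted in [15] and in Definition 4.
14. Švejdar, V.: A note on generalized generalization. Acta Univ. Carolinae, Philosophica et Historica 1, 77–93 (2022)
15. Wernhard, C.: Craig interpolation and access interpolation with clausal first-order tableaux. arXiv:1802.04982, revision of October 18, 2018
16. Wernhard, C.: Craig interpolation with clausal first-order tableaux. J. Autom. Reason. 65, 647–690 (2021). arXiv:2008.03489
17. Wernhard, C.: Interpolation with automated first-order reasoning. arXiv:2507.01577, draft of July 6, 2026
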